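# From the Landshoff regime to quark counting in elastic pion-pion scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-$|t|$ behaviour of the pQCD amplitude of elastic $\pi\pi$ scattering to all orders in $\tau=(3\alpha_s/\pi)\ln(s/|t|)$, in the leading logarithmic (BFKL) approximation and for a wide class of light-cone wave functions. The Glauber-Gribov-Landshoff (GGL) mechanism, which dominates the two-gluon Born term, controls the amplitude only up to the critical value $\tau=1/2$. Below this value $d\sigma/dt\propto|t|^{-5-2\tau}$, and at it $d\sigma/dt\propto|t|^{-6}\ln^2|t|$. Above it the power freezes at the quark-counting value $|t|^{-6}$ and the pion radius drops out. We obtain the absolute normalization in all three regimes. For a family of wave functions with the asymptotic distribution amplitude we also find the amplitude exactly at all $t$ and $\tau$. Only the conformal spins $0$ and $\pm2$ contribute, and at large $|t|$ their weights are elementary functions.

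## 1 Introduction

Two mechanisms compete in hard elastic scattering of pions. If all the valence quarks meet in a small region, dimensional counting gives $d\sigma/dt\propto|t|^{-6}$ at fixed $s/|t|$ [1]. If two pairs of quarks scatter independently at a hadronic distance from each other, one finds the slower fall-off $|t|^{-5}$ [2]. The corresponding pinch singularities of Feynman integrals are still being studied [3].

Szczurek, Nikolaev and Speth [4] evaluated two-gluon (2G) exchange with a light-cone pion wave function. They found numerically that the independent-scattering, or GGL, term dominates this exchange at large $|t|$, and that relativistic quark motion suppresses it weakly. Their hard cross section is a Born term and does not depend on energy.

Radiative corrections to independent scattering are understood in two limits. At fixed angle, Sudakov logarithms move the power close to the counting value [5]. Sotiropoulos and Sterman [6] carried this factorization to $s\gg|t|$, under the formal assumption that $\alpha_s\ln(s/|t|)$ stays small. They showed that each colour-octet exchange acquires a reggeization factor. The role of the hard pomeron in large-$|t|$ hadron scattering was discussed qualitatively in [7].

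Solutions of the BFKL equation [8,9] with all conformal spins are available for quark-quark scattering [10] and for vector meson photoproduction off a quark [11]. Neither process has the two-quark on two-quark GGL configuration. To our knowledge, the large-$|t|$ limit of the meson-meson amplitude has not been derived for $\alpha_s\ln(s/|t|)$ of order one.

Here we derive this limit. Reggeization factors alone would suggest a power of $|t|$ which steepens without bound as the energy grows. We show that the steepening stops at a critical rapidity, and we compute the amplitude on both sides of it. Throughout, the leading logarithmic approximation (LLA) means the sum of all terms of order $\alpha_s^2\tau^k$ at fixed coupling, and the limit of large $|t|$ is taken at fixed $\tau$.

Section 2 defines the amplitude and lists the known results we use. Section 3 derives the three large-$|t|$ regimes, and section 4 gives the exact solution. Effects beyond the LLA are discussed in section 5.

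## 2 The two-gluon exchange and its BFKL evolution

As in [4], the pion is described by its $q\bar q$ Fock state. Let $z$ be the momentum fraction of the quark, $\vec r$ the transverse $q\bar q$ separation, and $w(z)=z(1-z)$. We write the probability density, summed over helicities, as

$$
|\Psi(z,\vec r)|^2=\frac{\pi f_\pi^2}{6}\,W(z,r),\qquad W(z,r)=W(1-z,r),\qquad W(z,0)=\phi_\pi^2(z). \tag{1}
$$

Here $f_\pi=131$ MeV, and $\phi_\pi$ is the distribution amplitude, normalized to unit integral [12]. With $t=-q^2$, the 2G amplitude of [4] reads

$$
A_{2G}=is\,\frac{32}{9}\alpha_s^2\int d^2k\,\frac{[D(\vec k)-D(0)]^2}{\vec k^2(\vec q-\vec k)^2},\qquad
D(\vec k)=\int dz\,d^2r\,|\Psi|^2e^{i(\vec k-z\vec q)\cdot\vec r}. \tag{2}
$$

The one-body form factor $D(0)=D(\vec q)$ is the impulse approximation term, and $D(\vec k)$ is the GGL term.

We measure lengths in units of the pion size $R$ and introduce

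$$
g(z,\vec p)=\int\frac{d^2r}{(2\pi)^2}\,e^{i\vec p\cdot\vec r}\,W(z,r),\qquad \int d^2p\,g(z,\vec p)=\phi_\pi^2(z).
$$

We assume that $g$ is continuous for $0<z<1$ and that, for some $1<a\le2$ and $0\le\beta\le\frac12$,

$$
|g|+w^\beta|\nabla_p g|\lesssim w^{a-2\beta}\left(1+|p|/w^\beta\right)^{-6}. \tag{3}
$$

The sign $\lesssim$ denotes an inequality up to a constant which depends only on the wave function and on fixed exponents.

Smooth wave functions which fall exponentially with the $q\bar q$ invariant mass, at nonzero quark mass, satisfy (3) with $\beta=0$. The standard Gaussian [13],

$$
W=36\,w^2\exp(-wr^2/R^2), \tag{4}
$$

satisfies it with $a=2$ and $\beta=\frac12$.

Take $\vec q$ along the real axis and use the complex variable $\xi=x+iy=(k_x+ik_y)/q$. The impact factor is proportional to

$$
u(\xi)=d(\xi)-d(0),\qquad d(\xi)=q^2\int_0^1dz\;g\big(z,q(\xi-z)\big). \tag{5}
$$

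It belongs to the Hilbert space $\mathcal H$ of functions symmetric under $\xi\to1-\xi$, with the scalar product

$$
\langle f_1,f_2\rangle=\int\frac{d^2\xi}{|w(\xi)|^2}\,\bar f_1f_2 .
$$

We write the amplitude and the cross section as

$$
A=is\,\frac{128\pi^6}{81}\,\frac{\alpha_s^2f_\pi^4}{|t|^3}\,T(\tau,q),\qquad
\frac{d\sigma}{dt}=\frac{|A|^2}{16\pi s^2}=\frac{1024\pi^{11}}{6561}\,\frac{\alpha_s^4f_\pi^8}{|t|^6}\,T^2 . \tag{6}
$$

Then (2) states that $T(0,q)=\|u\|^2$.

For $\tau>0$ we use Lipatov's solution of the BFKL equation [9]. Its eigenfunctions carry a real label $\nu$ and a conformal spin $n$, which is even in $\mathcal H$. Put

$$
m=\frac n2+i\nu,\qquad \lambda=\frac14-m^2,\qquad
\chi_n(\nu)=2\psi(1)-2\,\mathrm{Re}\,\psi\Big(\frac{1+|n|}{2}+i\nu\Big).
$$

The momentum-space eigenfunctions are given in [14]. After amputation of the propagators and a Pfaff transformation of the hypergeometric functions, they become

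$$
e_m(\xi)=2\,\mathrm{Re}\big[U(\xi)\overline{U(1-\xi)}\big],\qquad U(\xi)=\xi\,{}_2F_1\big(\tfrac12+m,\tfrac12-m;2;\xi\big). \tag{7}
$$

We take two facts from [9,14]. First, the eigenfunctions are orthogonal and complete. That is, $f\mapsto\langle e_m,f\rangle$ maps $\mathcal H$ unitarily onto the even functions of $m$ which are square integrable with the measure $d\mu$ below. Second, the evolution multiplies each component by $e^{\tau\chi_n(\nu)}$. Thus

$$
T(\tau,q)=\int d\mu\;e^{\tau\chi_n(\nu)}\,|\langle e_m,u\rangle|^2,\qquad
\int d\mu=\sum_{n\ \mathrm{even}}\int_{-\infty}^{\infty}d\nu\,\frac{|m|^2|\lambda|^2}{\cosh^2\pi\nu}. \tag{8}
$$

The hypergeometric equation gives $w\,\partial_\xi^2e_m=\lambda e_m$. Let $C$ be the operator which multiplies $\langle e_m,f\rangle$ by $\lambda$. Integration by parts shows that

$$
C=w(\xi)\,\partial_\xi^2,\qquad C^\dagger=\overline{w(\xi)}\,\partial_{\bar\xi}^2 \tag{9}
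$$

on smooth functions with compact support away from $\xi=0,1$. By duality, $Cf=w\,\partial_\xi^2f$ holds as a distribution away from these two points for every $f$ in the domain of $C$.

## 3 The amplitude at large momentum transfer

We shall show that for $q\to\infty$

$$
T(\tau,q)\simeq
\begin{cases}
K(\tau)\,q^{1-2\tau}, & 0\le\tau<\frac12,\\[2pt]
c\,e^{-\gamma_E}\ln q, & \tau=\frac12,\\[2pt]
T_\infty(\tau), & \tau>\frac12,
\end{cases} \tag{10}
$$

where $\simeq$ means that the ratio tends to one. The coefficients are finite and are given by

$$
K(\tau)=\int_0^1\frac{dz}{w^2}\int_{-\infty}^{\infty}\frac{db}{2\pi}\;W^2(z,|b|)\left(\frac{e^{2\gamma_E}\,w\,b^2}{4}\right)^{-\tau},\qquad
c=\frac2\pi\int_0^1dz\,\frac{\phi_\pi^4}{w^{5/2}}, \tag{11}
$$

$$
T_\infty(\tau)=\int d\mu\;e^{\tau\chi_n(\nu)}\,V_m^2,\qquad V_m=\int_0^1dz\,\frac{\phi_\pi^2(z)}{w^2(z)}\,e_m(z). \tag{12}
$$

The origin of the transition is simple. At large $q$ the impact factor collapses onto the segment $0<x<1$, so that $u\to\phi_\pi^2(x)\delta(y)$. This limit has infinite norm, which is the GGL pinch, but its overlap $V_m$ with each eigenfunction is finite. The pinch is therefore a divergence at large conformal weights, where the evolution supplies a power-like damping. That this damping represents gluon reggeization was noticed, for quark-quark scattering, in [10].

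To control both limits together we study the weight carried by the modes with $|\lambda|\le L^2$,

$$
N_q(L)=\int_{|\lambda|\le L^2}d\mu\,|\langle e_m,u\rangle|^2,\qquad N_\infty(L)=\int_{|\lambda|\le L^2}d\mu\;V_m^2 .
$$

Below, $q\ge2$, $L\ge1$, and $\eta$ is fixed with $0<\eta<\min(\frac12,a-1)$.

**End points.** Let $d_{\rm in}$ be the part of the integral (5) with $|\xi-z|<w(z)/4$. In this domain the ratios of $|w(\xi)|$, $w(x)$ and $w(z)$ are bounded above and below. By (3), the rest of $d(\xi)$, and likewise $d(0)$, is bounded by a constant times

$$
q^2\int_0^1dz\;w^{a-2\beta}\,(1+qw^{1-\beta})^{-6}\lesssim q^{1-a}.
$$

We use this bound outside two discs of radius $q^{-4}$ around $\xi=0$ and $\xi=1$. There $\int d^2\xi/|w|^2\lesssim\ln q$.

Inside the disc around zero, (3) gives $|u|\lesssim q^3|\xi|$ and $|d_{\rm in}|\lesssim q^2|\xi|$. This disc contributes $O(1/q)$ to the norm, and the other disc follows by symmetry. Hence

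$$
\|u-d_{\rm in}\|\lesssim q^{1-a}\sqrt{\ln q}\lesssim q^{-\eta}. \tag{13}
$$

**Modes of bounded conformal weight.** Let $\|f\|=1$, and let $f$ contain only modes with $|\lambda|\le L^2$. From (9),

$$
\int d^2\xi\,|\partial_\xi^2f|^2=\|Cf\|^2\le L^4 .
$$

Put $G=\bar f/|w|^2$. By symmetry it is enough to consider $z\le\frac12$. We divide this range into intervals $[\epsilon,2\epsilon]$ with $\epsilon=\frac14,\frac18,\dots$

On the rectangle $[\frac14,3]\times[-1,1]$, the function $f(\epsilon\xi)$ has ordinary $L^2$ norm $\lesssim1$, and its derivative $\partial_\xi^2$ has norm at most $L^2$. The operator $\partial_\xi^2$ is elliptic. The interior elliptic estimate therefore bounds all derivatives up to second order, on any smaller rectangle, by $O(L^2)$.

Let $H(\xi)$ be $\epsilon^2G(\epsilon\xi)$ times a fixed smooth cutoff, supported inside the rectangle and equal to one on $[\frac12,\frac52]\times[-\frac12,\frac12]$. Then $\|H\|_2\lesssim1$ and $\|\nabla^2H\|_2\lesssim L^2$, so that $\|\nabla H\|_2\lesssim L$.

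On any horizontal line,

$$
\int dx\,|H|^2\le2\,\|H\|_2\,\|\nabla H\|_2 .
$$

We apply this inequality to $H$, and also to $H(\xi+\delta/\epsilon)-H(\xi)$, whose norm is $\lesssim\min(1,L|\delta|/\epsilon)$. With the Schwarz inequality we obtain, for complex $|\delta|\le\epsilon/2$,

$$
\int_\epsilon^{2\epsilon}\!dz\,|G(z)|\lesssim\frac{L^{1/2}}{\epsilon},\qquad
\int_\epsilon^{2\epsilon}\!dz\,|G(z+\delta)-G(z)|\lesssim\frac{L^{1/2}}{\epsilon}\min\Big(1,\frac{L|\delta|}{\epsilon}\Big)^{\eta}. \tag{14}
$$

Now compare the two expressions

$$
\langle f,d_{\rm in}\rangle=\int dz\int_{|p|<qw/4}d^2p\;g(z,p)\,G(z+p/q),\qquad
V(f)=\int dz\int d^2p\;g(z,p)\,G(z).
$$

On $[\epsilon,2\epsilon]$, condition (3) bounds $|g|$ by $\epsilon^a$ times a function of $p$ whose integral and first moment are uniformly bounded. We use (14) with $\delta=p/q$. In the part of $V(f)$ with $|p|>qw/4$ we insert $1\lesssim(|p|/q\epsilon)^\eta$. The sum over intervals is then bounded by $\sum\epsilon^{a-1-\eta}$, which converges. Together with (13), this gives

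$$
|V(f)|\lesssim L^{1/2},\qquad |\langle f,u\rangle-V(f)|\lesssim L^{1/2}\min(1,L/q)^\eta . \tag{15}
$$

The components of the functional $V$ are the numbers $V_m$. Taking the supremum over $f$, we find

$$
N_q(L),\;N_\infty(L)\lesssim L,\qquad
\Big|\sqrt{N_q(L)}-\sqrt{N_\infty(L)}\Big|\lesssim L^{1/2}(L/q)^\eta . \tag{16}
$$

Eq. (15) also shows that $\langle e_m,u\rangle\to V_m$ in mean square on each bounded set of $m$.

**Modes with conformal weight of order $q$.** We magnify the neighbourhood of the segment with the isometry

$$
(J_qh)(\xi)=q^{1/2}\,|w(\xi)|\,h(x,qy)
$$

from the symmetric functions in $L^2(dx\,dv)$ to $\mathcal H$. Then $d_{\rm in}=q^{1/2}J_qh_q$, where

$$
h_q(x,v)=\frac{1}{|w(x+iv/q)|}\int dp\;g(x-p/q,\;p+iv)
$$

and the real variable $p$ is restricted to the domain of $d_{\rm in}$. By (3),

$$
|h_q|\lesssim w^{a-1-\beta}(1+|v|/w^\beta)^{-5},\qquad w=w(x),
$$

which is square integrable. Dominated convergence gives, in norm,

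$$
h_q(x,v)\;\to\;h_\infty(x,v)=\frac1{w(x)}\int\frac{db}{2\pi}\,e^{ibv}\,W(x,|b|),\qquad 0<x<1. \tag{17}
$$

Let $h$ be smooth with compact support in the strip $0<x<1$. By (9), both $q^{-2}CJ_qh$ and $q^{-2}C^\dagger J_qh$ equal $J_qC_0h+O(1/q)$, where

$$
C_0=-\tfrac14\,w(x)\,\partial_v^2 .
$$

In the variable $b$, this operator is multiplication by $wb^2/4$. For non-real $\kappa$ it follows that

$$
(q^{-2}\,\mathrm{Re}\,C-\kappa)^{-1}J_q-J_q(C_0-\kappa)^{-1}\to0
$$

on the vectors $(C_0-\kappa)h$. These vectors are dense and the resolvents are uniformly bounded, so the limit holds on $h_\infty$ too. The spectral distribution of $\mathrm{Re}\,\lambda/q^2$ in the state $J_qh_\infty$ therefore converges to that of $C_0$ in the state $h_\infty$.

Similarly, $q^{-2}\,\mathrm{Im}\,C\,J_qh\to0$. By Chebyshev's inequality and density, the distribution of $\mathrm{Im}\,\lambda/q^2$ concentrates at zero. Using (13) and (17), we conclude that for $0<\ell\le\infty$

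$$
\frac{N_q(\ell q)}{q}\to\mathcal N(\ell)=\int_0^1\frac{dx}{w^2}\int_{\sqrt w\,|b|<2\ell}\frac{db}{2\pi}\;W^2(x,|b|). \tag{18}
$$

The function $\mathcal N$ is continuous. Since $W\lesssim w^a$, dominated convergence gives $\mathcal N(\ell)/\ell\to c$ as $\ell\to0$.

**Matching.** Put $q=L/\ell$ in (16), let $L\to\infty$ with the help of (18), and then let $\ell\to0$. The result is the sum rule

$$
N_\infty(L)\simeq c\,L,\qquad L\to\infty. \tag{19}
$$

Consequently,

$$
N_q(L)\simeq q\,\mathcal N(L/q)\qquad\text{for } L,q\to\infty\text{ at any relative rate.} \tag{20}
$$

Indeed, along a sequence with $L/q\to0$ this follows from (16) and (19). Along a sequence with $L/q\to\ell\in(0,\infty]$ it follows from (18) and the monotonicity of $N_q$.

At large $L=|\lambda|^{1/2}$, the asymptotics of the digamma function gives

$$
e^{\tau\chi_n(\nu)}\simeq(e^{\gamma_E}L)^{-2\tau},
$$

uniformly in the direction of $m$. We split the integral (8) at a large fixed $L_0$. The part with $L<L_0$ converges to the same part of (12).

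For $\tau>\frac12$, the remainders of both (8) and (12) are $O(L_0^{1-2\tau})$ by (16), uniformly in $q$. This proves the third line of (10).

For $0<\tau\le\frac12$, integration by parts and (20) give

$$
T\simeq2\tau\,e^{-2\gamma_E\tau}\,q^{1-2\tau}\int_{L_0/q}^\infty d\ell\;\ell^{-2\tau-1}\,\mathcal N(\ell). \tag{21}
$$

The omitted terms are either bounded in $q$ or of a relative size which vanishes as $L_0\to\infty$. For $\tau<\frac12$ the integral converges at zero, and inserting (18) yields $K(\tau)$. For $\tau=\frac12$ it grows as $c\ln q$. The case $\tau=0$ is (18) with $\ell=\infty$. This completes the derivation of (10).

The estimates are uniform near $\tau=\frac12$, so (21) also describes the transition itself. If $q\to\infty$ with $(1-2\tau)\ln q$ fixed, then

$$
T\simeq c\,e^{-\gamma_E}\,\frac{q^{1-2\tau}-1}{1-2\tau}. \tag{22}
$$

We can now compare with earlier work. At $\tau=0$ we recover Landshoff's power $|t|^{-5}$. The nonrelativistic amplitude gives $|t|^{-4}$, so the light-cone suppression seen in [4] is asymptotically one power of $q$ in the amplitude. By (13), (17) and dominated convergence, a screening mass in the gluon propagators of (2) does not change $K(0)$.

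The absence of end-point contributions argued in [4] is confirmed. The restriction to $|z-\frac12|\lesssim1/(qR)$ given there, however, applies only at a fixed gluon momentum near $\vec q/2$. After the loop integration all $z$ contribute, with the weight $w^{3/2}$ for the Gaussian (4).

The last factor in $K(\tau)$ is the product of the reggeization factors of two gluons, with momenta $zq$ and $(1-z)q$, at separation $b$. Its form agrees with what one expects from [6]. The second and third lines of (10) involve $b\ll R$, and $T_\infty$ depends on the whole BFKL kernel, including real emission.

## 4 The exact amplitude

The overlaps can be evaluated at every $q$ if the wave function depends on $r$ through $\zeta=\sqrt w\,r$, the variable of light-front holography [15]. We take

$$
W(z,r)=36\,w^2\,S(\zeta),\qquad S(0)=1, \tag{23}
$$

with $S$ a smooth, rapidly decreasing function of $\zeta^2$. This family satisfies (3), has $\phi_\pi=6z(1-z)$, and includes (4).

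The calculation uses the hyperbolic geometry behind BFKL exchange. This geometry was applied to the impact factors of currents in [16], where transverse spins $0$ and $2$ also appear.

We start from the coordinate form of (8), as given in [9,10]. The gluons couple at the complex positions $\rho_1=X+(1-z)r$ and $\rho_2=X-zr$, and

$$
T=\frac{q^6}{(2\pi)^6}\sum_{n\ \mathrm{even}}\int d\nu\,\frac{|m|^2}{|\lambda|^2}\,e^{\tau\chi_n(\nu)}|I_m|^2,\qquad
I_m=\int dz\,d^2r\;W\int d^2X\,e^{i\vec q\cdot\vec X}E_m . \tag{24}
$$

Here $E_m=|Z|^\Delta e^{in\arg Z}$, with $Z=(\rho_1-\rho_2)/(\rho_1\rho_2)$ and $\Delta=1+2i\nu$. The impulse approximation term is absent because $E_m$ vanishes at $\rho_1=\rho_2$.

Let $\varphi$ be the azimuth of $\vec r$, and put $z=\cos^2(\theta/2)$. Then $\omega=e^{i\varphi}\tan(\theta/2)$ is a stereographic coordinate on a sphere, and

$$
\rho_1=X+\zeta\omega,\qquad\rho_2=X-\zeta/\bar\omega,\qquad W\,dz\,d^2r=\tfrac92\sin^2\theta\;S(\zeta)\,\zeta\,d\zeta\,d\Omega .
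$$

The map $\omega'=(\zeta\omega+X)/(\zeta-\bar X\omega)$ is a rotation of this sphere. It satisfies

$$
1+|\omega'|^2=\frac{(1+|\omega|^2)(\zeta^2+|X|^2)}{|\zeta-\bar X\omega|^2},\qquad
Z=-\frac{\zeta}{\zeta^2+|X|^2}\,\frac{1+|\omega'|^2}{\omega'} .
$$

In the rotated angles the eigenfunction therefore factorizes:

$$
E_m=P\,\Big(\frac{2}{\sin\theta'}\Big)^{\Delta}e^{-in\varphi'},\qquad P=\Big(\frac{\zeta}{\zeta^2+|X|^2}\Big)^{\Delta}. \tag{25}
$$

The original polar angle is given by

$$
\cos\theta=\cos\Theta\cos\theta'+\sin\Theta\sin\theta'\cos(\varphi'-\varphi_X),\qquad\tan\frac\Theta2=\frac{|X|}{\zeta},
$$

where $\varphi_X=\arg X$.

This yields a selection rule. If $W/w$ is a polynomial of degree $j$ in $z$ at fixed $\zeta$, the integral over $\varphi'$ vanishes for $|n|>j$. For (23), only $n=0$ and $n=\pm2$ survive.

The weight $\frac12(2/\sin\theta')^\Delta\,d\Omega'$ has the total integral $2\pi B$, where $B=\Gamma^2(\frac12-i\nu)/\Gamma(1-2i\nu)$. With this weight, the average of $\sin^2\theta'$ is $(2-\Delta)/(3-\Delta)$. The two averages we need are then

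$$
\langle\sin^2\theta\rangle=\frac{2-\Delta+\frac12\Delta\sin^2\Theta}{3-\Delta},\qquad
\langle\sin^2\theta\;e^{-2i\varphi'}\rangle=-\frac{2-\Delta}{4(3-\Delta)}\,\sin^2\Theta\;e^{-2i\varphi_X}.
$$

With $\mathcal D=\zeta\partial_\zeta$, direct differentiation gives

$$
P\sin^2\Theta=\frac{(\Delta^2-\mathcal D^2)P}{\Delta(\Delta+1)},\qquad
P\sin^2\Theta\;e^{-2i\varphi_X}=\frac{4\zeta^2\,\partial_X^2P}{\Delta(\Delta+1)}.
$$

Only one Fourier transform remains,

$$
\int d^2X\,e^{i\vec q\cdot\vec X}P=\frac{2\pi\,(q/2)^{2i\nu}}{\Gamma(\Delta)}\;\zeta K_{2i\nu}(q\zeta),
$$

under which $4\partial_X^2\to-q^2$. We use $|B/\Gamma(\Delta)|=\sinh(\pi\nu)/\nu$ and $(1+\Delta)(3-\Delta)=4(1+\nu^2)$. Up to a phase,

$$
I_m=\frac{9\pi^2\sinh\pi\nu}{2\nu(1+\nu^2)}\int_0^\infty\zeta\,d\zeta\;S(\zeta)\;\mathcal O_n\big[\zeta K_{2i\nu}(q\zeta)\big], \tag{26}
$$

where $\mathcal O_0=5+4\nu^2-\mathcal D^2$ and $\mathcal O_{\pm2}=\frac12q^2\zeta^2$.

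Integrating by parts and inserting the result in (24), we obtain the LLA amplitude at any momentum transfer and rapidity:

$$
T(\tau,q)=\int_{-\infty}^\infty d\nu\,\Big[\sigma_0\,F_0^2\,e^{\tau\chi_0(\nu)}+\sigma_2\,F_2^2\,e^{\tau\chi_2(\nu)}\Big]. \tag{27}
$$

The weights are

$$
\sigma_0=\frac{81}{4}\tanh^2\!\pi\nu\;\frac{(\nu^2+\frac14)^2}{(\nu^2+1)^2},\qquad
\sigma_2=\frac{81}{8}\tanh^2\!\pi\nu\;\frac{(\nu^2+\frac14)(\nu^2+\frac94)}{\nu^2(\nu^2+1)}. \tag{28}
$$

The transverse structure of the pion enters only through the form factors

$$
\begin{aligned}
F_0&=\frac{q^3\cosh\pi\nu}{8\pi(\nu^2+\frac14)^2}\int_0^\infty d\zeta\,\zeta^2K_{2i\nu}(q\zeta)\,\big[5+4\nu^2-(\mathcal D+2)^2\big]S(\zeta),\\
F_2&=\frac{q^5\cosh\pi\nu}{8\pi(\nu^2+\frac14)(\nu^2+\frac94)}\int_0^\infty d\zeta\,\zeta^4K_{2i\nu}(q\zeta)\,S(\zeta).
\end{aligned} \tag{29}
$$

Since $\int_0^\infty dv\,v^{j-1}K_{2i\nu}(v)=2^{j-2}|\Gamma(\frac j2+i\nu)|^2$, both form factors tend to one as $q\to\infty$ at fixed $\nu$. Above the critical rapidity, therefore,

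$$
T_\infty(\tau)=\int_{-\infty}^\infty d\nu\,\Big[\sigma_0(\nu)\,e^{\tau\chi_0(\nu)}+\sigma_2(\nu)\,e^{\tau\chi_2(\nu)}\Big]. \tag{30}
$$

By (12), this formula holds for every wave function obeying (3) with $\phi_\pi=6z(1-z)$, whether or not it has the form (23). Eqs. (6) and (30) express the cross section through $\alpha_s$ and $f_\pi$ alone.

The sum rule (19) provides an independent test, because its derivation did not use the explicit eigenfunctions or their normalization. From (11),

$$
c=\frac2\pi\cdot6^4\cdot\frac{3\pi}{128}=\frac{243}{4}.
$$

From (28), $\sigma_0+\sigma_2\to243/8$ at large $|\nu|$. The range $|\nu|<L$ then gives $N_\infty(L)\simeq243L/4$, in agreement. We also see that the spins $n=\pm2$ carry one third of the pinch, so that keeping only $n=0$ would not be adequate.

Below the critical rapidity the pion size matters. For the Gaussian (4), eq. (11) gives

$$
T\simeq\frac{243}{16\sqrt2}\,\big(8e^{-2\gamma_E}\big)^{\tau}\,\Gamma\big(\tfrac12-\tau\big)\,(qR)^{1-2\tau},\qquad\tau<\tfrac12 . \tag{31}
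$$

At large $\tau$, the saddle point of (30) at $\nu=0$ gives

$$
T_\infty\simeq\frac{81\pi^{5/2}}{128}\,\frac{16^{\tau}}{(14\zeta_3\tau)^{3/2}},\qquad\zeta_3=\sum_{k\ge1}k^{-3}. \tag{32}
$$

By (8), $T$ is a positive superposition of exponentials in $\tau$, so it is strictly convex in $\tau$. Its limit (30) diverges both as $\tau\to\frac12$ and as $\tau\to\infty$. At sufficiently large fixed $|t|$, the LLA cross section therefore first falls with energy, passes through a single minimum, and only then shows the BFKL rise. As $|t|\to\infty$, the position of this minimum tends to that of (30), which contains no parameter.

## 5 Sudakov corrections and multiple exchanges

The above results are statements about the LLA amplitude. The remarks in this section are estimates of its range of validity and are not part of the derivation.

The running of the coupling, the perturbative tail of the wave function and the energy scale in $\tau$ all enter at the next order. Sudakov terms of order $\alpha_s\ln^2(qR)$ [5,6] are also outside the LLA, so (10) does not replace the fixed-angle analysis when these terms are large. They damp separations $b\gg1/q$. We expect them to lower the first line of (10) and to affect the third line much less, since $T_\infty$ is dominated by short distances.

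Each of the two independent scatterings can also proceed by colour-singlet exchange [6,7]. This double-pomeron term is of order $\alpha_s^4$ and escapes the reggeization damping. At fixed $\tau>\frac12$, its size relative to (30) is of order $\alpha_s^2qR$ before Sudakov suppression. At finite coupling the counting regime should thus be understood as a window in $|t|$, which widens as $\alpha_s$ decreases.

The critical point lies at

$$
s/|t|=\exp\big(\pi/6\alpha_s\big),
$$

which is about $6$ for $\alpha_s=0.3$ and about $14$ for $\alpha_s=0.2$. The onset of hard scattering was placed in [4] at $|t|\approx3$–$4$ GeV$^2$ for $\sqrt s=3$–$5$ GeV, that is, at $s/|t|\approx2$–$8$. The LLA is only indicative at such energies, but it suggests that corrections to the energy-independent GGL term are already large there. We have not recomputed the interference with the soft Regge amplitude.

## 6 Conclusions

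We have extended the two-gluon description of hard $\pi\pi$ scattering to all orders in $\alpha_s\ln(s/|t|)$. For every wave function satisfying (3), the LLA cross section at fixed $s/|t|$ behaves as

$$
\frac{d\sigma}{dt}\propto|t|^{-\min(5+2\tau,\;6)},
$$

with an extra factor $\ln^2|t|$ at $\tau=\frac12$. The coefficients are given by (6), (11) and (12).

The Landshoff and quark-counting laws thus arise from one amplitude, in different ranges of rapidity. Above the critical rapidity, BFKL evolution removes the pinch without a gluon mass or a Sudakov factor, and the amplitude depends on the pion only through $f_\pi$ and its distribution amplitude.

For the wave functions (23), eq. (27) gives the amplitude at all momentum transfers. Combining this resummation with the Sudakov and double-pomeron corrections remains open.
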